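\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Sharp bounds for envy-free multi-cake division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: fair division, envy-free, linked preferences, Sperner's lemma, polytope}

\begin{abstract}
Several cakes are to be cut into intervals so that $n$ players, each choosing a most-preferred selection of one piece from every cake, make disjoint choices. We show that two players sharing $m$ cakes need exactly $m+1$ pieces per cake in the worst case. This answers questions of Cloutier, Nyman and Su, and improves the upper bound $m(m-1)+1$ of Lebert, Meunier and Carbonneaux. For $n$ players, $m(n-1)+1$ pieces per cake are enough, and this is asymptotically optimal as $m\to\infty$, uniformly in $n$. For two cakes, the least sufficient total number of pieces is $3n-1$. We also find all sufficient numbers of pieces for two players with three cakes, and for three players with two cakes.
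\end{abstract}

\maketitle

\section{Introduction}

The problem of sharing a cake among players with different tastes goes back to Steinhaus \cite{steinhaus}. For one cake and $n$ players, it is always possible to cut $n$ intervals so that the players prefer different ones; see \cite{su}. Cloutier, Nyman and Su \cite{cns} asked what happens when there are several cakes and preferences are \emph{linked}. Each player then makes a \emph{piece selection}, consisting of one piece from every cake, and judges it as a whole. We want a division in which the players have most-preferred selections that are pairwise disjoint.

Suppose, for example, that an observatory divides one night on each of $m$ telescopes into time slots, and that each of $n$ teams needs a slot on every telescope. One team may want simultaneous slots, while another wants its slots spread over the night. How many slots must be offered if every team is to get its first choice?

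Call $(k_1,\dots,k_m)$ \emph{sufficient for $n$ players} if, whatever their preferences, such a division exists with cake $j$ cut into $k_j$ pieces. Let $\kappa(n,m)$ be the least $k$ for which $(k,\dots,k)$ is sufficient. Throughout, $n\ge2$.

It is shown in \cite{cns} that $\kappa(2,2)=3$ and $\kappa(2,3)=4$, and that $(2,3)$ is sufficient for two players. That paper ends by asking whether $m+1$ pieces are always enough for two players, whether some cakes can do with fewer, whether $m$ pieces can always fail, and how many pieces more players need. Lebert, Meunier and Carbonneaux \cite{lmc} proved that $\kappa(2,m)\le m(m-1)+1$ for $m\ge2$, and that $\kappa(3,2)\le5$. Nyman, Su and Zerbib \cite{nsz} studied how many players can be satisfied out of a larger pool. For $n$ players and two cakes, Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{abbsz} showed that $(2n-1,2n-1)$ is sufficient, that $(n,n^2-n/2)$ is sufficient when $n$ is even, and that $(n,2n-2)$ is not.

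In this paper we settle the two-player questions by proving that
\[
\kappa(2,m)=m+1\qquad\text{for every } m .
\]
In fact $(m,\dots,m)$ is not sufficient, but one extra piece in a single cake makes it so (Theorem \ref{thm:twoplayers}). For any number of players we show that
\[
\tfrac14\,m(n-1)<\kappa(n,m)\le m(n-1)+1 ,
\]
and that the constant $\frac14$ can be replaced by $1-o(1)$ as $m\to\infty$, uniformly in $n$ (Theorems \ref{thm:general} and \ref{thm:asymptotic}).

For few cakes we can say more. With two cakes, $(n,2n-1)$ is sufficient for $n$ players, which replaces the quadratic bound above by the best possible one. No pair with a smaller sum is sufficient (Theorems \ref{thm:twoneg} and \ref{thm:twopos}). We also prove that $\kappa(3,2)=4$ (Theorem \ref{thm:threeplayers}). With three cakes and two players, the main theorem of \cite{cns} uses $(4,4,4)$. We show that the minimal sufficient triples are exactly $(3,3,4)$, $(2,4,4)$, $(2,3,5)$ and their permutations (Theorem \ref{thm:threepos}).

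Our positive results use the polytope of divisions, as in \cite{cns}. The general upper bound is a short deduction from known tools, chiefly a Hall-type theorem of Aharoni, Berger and Meshulam \cite{abm}; the sharper results for few cakes need further arguments. The negative results come from a single construction. One player points at the same spot in every cake, and each of the others guards a stretch of the cakes by covering all the spots in it at which she might be pointing. This develops the example in \cite{cns} in which one player wants pieces in the same position and the other wants pieces in different positions.

\section{The Polytope of Divisions and Face-Preserving Maps}

Each cake is a copy of $[0,1]$. Cake $j$ is divided by $k_j-1$ cuts into $k_j$ closed intervals, of lengths $x_{j1},\dots,x_{jk_j}$ from left to right. A piece of length $0$ is called \emph{empty}. The divisions form the polytope
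\[
P=\Delta^{k_1-1}\times\dots\times\Delta^{k_m-1}.
\]
A selection is a tuple $s=(s_1,\dots,s_m)$ with $1\le s_j\le k_j$. Two selections are \emph{disjoint} if they differ in every coordinate.

We use the model of \cite{cns}. A player's preferences are given by sets $C_s\subseteq P$, where $x\in C_s$ means that she prefers $s$ in the division $x$. We assume:
\begin{enumerate}
\item in every division she prefers at least one selection;
\item a preferred selection contains no empty piece;
\item every set $C_s$ is closed.
\end{enumerate}

Counterexamples in this model can always be realized by continuous utilities. Give $s$ the utility $e^{-\operatorname{dist}(x,C_s)/\eta}\prod_jx_{js_j}$. As $\eta\to0$, the set on which $s$ is a maximizer lies in an arbitrarily small neighborhood of $C_s$. By compactness, no disjoint choices appear when $\eta$ is small.

Three observations will be used without comment. Sufficiency requires $k_j\ge n$ for all $j$. It is preserved when a $k_j$ is increased, because the extra pieces can be left empty. Insufficiency is preserved when a cake is added, because every player can be made to prefer its largest pieces.

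Our topological tool is the following standard fact, the continuous form of the covering theorem of De Loera, Peterson and Su \cite{dps}.

\begin{thm}\label{thm:onto}
A continuous map from a polytope to itself that sends every face into itself is surjective.
\end{thm}

Indeed, on the boundary such a map is homotopic to the identity along straight lines. We need a version for maps that cannot be normalized everywhere.

\begin{lem}\label{lem:equal}
Let $Q$ be a product of simplices, with coordinates $z_{jc}$ in the $j$-th factor. Let $g_{jc}:Q\to[0,\infty)$ be continuous functions such that $g_{jc}(z)=0$ whenever $z_{jc}=0$. Then there is a point $z$ at which, for each $j$, the value $g_{jc}(z)$ does not depend on $c$.
\end{lem}

\begin{proof}
For $\epsilon>0$, the map with coordinates $(g_{jc}+\epsilon z_{jc})/(\epsilon+\sum_{c'}g_{jc'})$ sends every face of $Q$ into itself. Hence some point is sent to the center of $Q$. At that point $|g_{jc}-g_{jc'}|\le\epsilon$ for all $j,c,c'$. Let $\epsilon\to0$ and use compactness.
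\end{proof}

We also use one result on hypergraphs. The \emph{fractional width} $w^*(\mathcal F)$ of a finite hypergraph $\mathcal F$ is the minimum of $\sum_Ff(F)$ over all $f:\mathcal F\to[0,\infty)$ such that $\sum_Ff(F)\,|E\cap F|\ge1$ for every $E\in\mathcal F$.

\begin{thm}[Aharoni--Berger--Meshulam \cite{abm}]\label{thm:abm}
Let $\mathcal F_1,\dots,\mathcal F_n$ be finite hypergraphs such that $w^*(\bigcup_{i\in I}\mathcal F_i)>|I|-1$ for every nonempty $I\subseteq\{1,\dots,n\}$. Then there are pairwise disjoint edges $F_i\in\mathcal F_i$, $1\le i\le n$.
\end{thm}

\section{Balanced Weights and Active Cells}

\subsection{Balanced weights}

Instead of giving each vertex of a triangulation a single owner, we consult all the players and average their answers. Versions of this step appear in \cite{meunier-su, abbsz, mo}.

\begin{lem}\label{lem:balanced}
For every $\alpha\in P$ there are a division $x$ and probability distributions $\mu_1,\dots,\mu_n$ on selections with the following properties. Each $\mu_i$ is supported on selections that player $i$ prefers at $x$. Under $\frac1n\sum_i\mu_i$, piece $c$ of cake $j$ is selected with probability $\alpha_{jc}$.
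\end{lem}

\begin{proof}
Triangulate $P$. At each vertex $u$ let each player $i$ name a preferred selection $s^i(u)$. For $z\in P$ with barycentric coordinates $t_u(z)$, let $\mu_i^z$ choose $s^i(u)$ with probability $t_u(z)$. Send $z$ to the array of probabilities with which $\frac1n\sum_i\mu_i^z$ selects the pieces. By assumption (2) this map sends every face into itself, so it takes the value $\alpha$ at some $z$.

Now let the mesh tend to $0$, and pass to a subsequence along which $z$ and all the $\mu_i^z$ converge. By assumption (3), the limits have the required properties.
\end{proof}

We call the distributions \emph{balanced} if $\alpha_{jc}=1/k_j$ for all $j$ and $c$.

\begin{thm}\label{thm:harmonic}
Given $n$ players and $m$ cakes, $(k_1,\dots,k_m)$ is sufficient whenever
\[
\sigma=\frac1{k_1}+\dots+\frac1{k_m}<\frac1{n-1}.
\]
\end{thm}

\begin{proof}
Take a division with balanced distributions. View each selection as a set of $m$ pieces, and let $\mathcal F_i$ be the support of $\mu_i$. Given a nonempty set $I$ of players, put $\nu=\frac1n\sum_{i\in I}\mu_i$. The selections containing a given piece of cake $j$ have $\nu$-weight at most $1/k_j$. Hence $\sum_E\nu(E)|E\cap F|\le\sigma$ for every selection $F$. If $f$ is feasible for the fractional width of $\bigcup_{i\in I}\mathcal F_i$, then
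\[
\frac{|I|}n=\sum_E\nu(E)\le\sum_Ff(F)\sum_E\nu(E)|E\cap F|\le\sigma\sum_Ff(F).
\]
So the fractional width exceeds $|I|(n-1)/n\ge|I|-1$, and Theorem \ref{thm:abm} applies.
\end{proof}

For two players, Theorem \ref{thm:abm} is not needed. Draw selections independently from $\mu_1$ and $\mu_2$. They contain a given piece of cake $j$ with probabilities whose sum is $2/k_j$, and whose product is therefore at most $1/k_j^2$. The expected number of shared pieces is at most $\sigma<1$, so some outcome is disjoint. Mart\'inez-Sandoval and Olvera-Sampieri \cite{mo} use a similar estimate to find vertices of a polytope that lie on no common facet.

In two borderline cases we shall need a little more than balance. Picture the choices from two of the cakes as the \emph{squares} $ab$ of a board, with row $a$ the piece of one cake and column $b$ the piece of the other. A \emph{line} is a row or a column, and two squares \emph{clash} if some line contains both. If $ab$ and $a'b'$ do not clash, then only $ab'$ and $a'b$ clash with both. Consequently:

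\begin{itemize}
\item[$(*)$] Suppose that each of two sets of squares contains a non-clashing pair, and that every square of one set clashes with every square of the other. Then the two sets are the two diagonals of a $2\times2$ sub-board.
\end{itemize}

A set of squares on a $4\times4$ board is \emph{split} if it lies in the union of two $2\times2$ sub-boards with no line in common.

\begin{lem}\label{lem:split}
Suppose that two given cakes are cut into four pieces each. Then there is a division that admits balanced distributions, and in which the set of squares occurring in the players' preferred selections is not split.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:balanced} with $\alpha$ uniform, except that the four columns receive $\frac14+3\epsilon,\frac14-\epsilon,\frac14-\epsilon,\frac14-\epsilon$. Any two rows now have weight $\frac12$, while any two columns have weight $\frac12\pm2\epsilon$. So the preferred squares are not split.

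Let $\epsilon\to0$ along a sequence for which the distributions converge and each player's set of preferred selections is constant. The limit distributions are balanced and are supported on these same sets. Any division in the sequence will therefore do.
\end{proof}

\subsection{Active cells}

We turn to the construction of bad preferences. Divide $[0,1]$ into $n-1$ equal \emph{windows}, and divide each window into $N$ equal closed \emph{cells}, of length $\ell$. The same windows and cells are used in every cake. A cut is counted in a window or cell only if it lies in the interior.

Put $\delta=\ell/\max_jk_j$. A selection \emph{points at} a cell $v$ if each of its pieces meets $v$ in length at least $\delta$. Such a selection always exists. A piece \emph{holds} $v$ if it meets $v$ in length greater than $\ell-\delta$, and a selection holds $v$ if one of its pieces does. If a piece holds $v$, the other pieces of its cake meet $v$ in length less than $\delta$. Hence \emph{a selection that points at $v$ is never disjoint from a selection that holds $v$}.

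A \emph{rule} assigns to each cell a closed set of divisions, in which that cell is said to be \emph{active}. The rule is \emph{coverable} if, for every division and every window, some selection holds all the active cells of that window.

\begin{lem}\label{lem:rule}
Suppose that a coverable rule makes at least one cell active in every division. Then there are preferences in which player $n$ prefers exactly the selections that point at active cells, and every selection preferred by a player $i<n$ holds all the active cells of window $i$. In particular, $(k_1,\dots,k_m)$ is not sufficient for $n$ players.
\end{lem}

\begin{proof}
The preferences of player $n$ satisfy (1)--(3), since pointing and being active are closed conditions.

Fix $i<n$. For each $x\in P$ choose a selection $s(x)$ that holds the active cells of window $i$. We may assume that its pieces are nonempty, because an empty piece holds nothing. Choose a closed ball around $x$ in $P$, of positive radius, on which no further cell is active, and on which the pieces of $s(x)$ remain nonempty and keep holding the cells they hold at $x$. Finitely many of these balls cover $P$. On each of them, let player $i$ prefer the corresponding selection $s(x)$. This satisfies (1)--(3).

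In any division, player $n$ points at an active cell of some window $i$, and so she conflicts with player $i$.
\end{proof}

\begin{lem}\label{lem:hall}
There is a coverable rule under which a window contains an active cell whenever at least $N$ cakes have fewer than $N$ cuts in that window.
\end{lem}

\begin{proof}
Let $o_{jv}$ be the greatest length in which a piece of cake $j$ meets the cell $v$. Put
\[
h_{jv}=\frac{\max\{0,\;o_{jv}-\ell+\delta\}}{\delta},\qquad
y_{jv}=\frac{h_{jv}}{\max\{1,\;\sum_{v'}h_{jv'}\}},
\]
where $v'$ ranges over the window of $v$. These are continuous functions of the division, and $y_{jv}>0$ only if a piece of cake $j$ holds $v$. Declare $v$ active when $\sum_jy_{jv}\ge1$.

Fix a window. Each cake contributes a total of at most $1$ to its cells. So for any set $S$ of active cells in the window, at least $|S|$ cakes have a piece that holds a member of $S$. By Hall's theorem, the active cells are held by pieces from distinct cakes. Thus the rule is coverable.

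If cake $j$ has fewer than $N$ cuts in the window, then some cell $v$ lies inside one of its pieces. Then $h_{jv}=1$, and the cake contributes exactly $1$. If $N$ cakes do this, one of the $N$ cells is active.
\end{proof}

\section{Divisions of Two Cakes}

\subsection{Two cakes, $3n-2$ pieces in all}

The next theorem extends the example for $(2,2)$ in \cite{cns} and the one for $(n,2n-2)$ in \cite{abbsz}.

\begin{thm}\label{thm:twoneg}
Given $n$ players and 2 cakes, no pair $(k_1,k_2)$ with $k_1+k_2\le3n-2$ is sufficient.
\end{thm}

\begin{proof}
Take the rule of Lemma \ref{lem:hall} with $N=2$. In addition, declare both cells of a window active whenever the window lies inside a single piece. This is a closed condition, and that piece holds both cells, so we still have a coverable rule.

There are fewer than $3(n-1)$ cuts, so some window contains at most two. Either each cake has at most one cut there, or some cake has none. In both cases the window has an active cell, and Lemma \ref{lem:rule} applies.
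\end{proof}

\subsection{Two cakes, $n$ and $2n-1$ pieces}

One more piece is enough, if it is placed correctly. Balance alone cannot prove this: by \cite{abbsz}, there are balanced systems of these sizes in which at most $\lceil4n/5\rceil$ players can be matched. Instead we let the pieces of the second cake take the role that the owners of vertices have in \cite{cns, nsz}.

\begin{thm}\label{thm:twopos}
Given $n$ players and 2 cakes, the pair $(n,2n-1)$ is sufficient. Thus the least total number of pieces in a sufficient pair is $3n-1$.
\end{thm}

\begin{proof}
Triangulate $Q=\Delta^{n-1}\times P$, where the coordinates of the first factor are indexed by the players. The dimension of $Q$ is $4n-4$. At each vertex $u=(\lambda,x)$, choose a player $i(u)$ with $\lambda_{i(u)}>0$ and a selection $(a(u),b(u))$ that this player prefers at $x$.

Let $t_u(z)$ be the barycentric coordinates of $z\in Q$, and put
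\[
t'_u=\max\Bigl\{0,\;t_u-\max\{t_{u'}:u'\ne u,\ b(u')=b(u)\}\Bigr\},
\]
where an empty maximum is $0$. These functions are continuous. At any point, the vertices with $t'_u>0$ have distinct labels $b(u)$. To the three factors of $Q$ associate the functions
\[
g_{0i}=\sum_{i(u)=i}t'_u,\qquad g_{1a}=\sum_{a(u)=a}t'_u,\qquad g_{2b}=\sum_{b(u)=b}t_u .
\]
If a coordinate vanishes at $z$, then it vanishes at every vertex with $t_u(z)>0$, and so none of these vertices has the corresponding label. Hence Lemma \ref{lem:equal} applies. Let $z$ be the point it gives.

The numbers $g_{2b}(z)$ are equal and sum to $1$, so all $2n-1$ labels $b$ occur among the vertices with $t_u(z)>0$. There are at most $4n-3$ such vertices. Therefore some label $b$ occurs exactly once, and its vertex has $t'_u(z)>0$.

It follows that the $n\times n$ matrix with entries $\sum_{i(u)=i,\,a(u)=a}t'_u(z)$ is nonzero. Its row sums are equal, and so are its column sums. By Birkhoff's theorem there are vertices $u_1,\dots,u_n$ with $t'_{u_i}(z)>0$, with $i(u_i)=i$, and with distinct labels $a(u_i)$. Their labels $b(u_i)$ are distinct as well.

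We have found, in one simplex, pairwise disjoint selections preferred by the $n$ players. As the mesh tends to $0$, pass to a subsequence in which these selections are constant and the simplices converge to a point. Assumption (3) completes the proof.
\end{proof}

\subsection{Three players, four pieces each}

\begin{thm}\label{thm:threeplayers}
Given 3 players and 2 cakes, $(k_1,k_2)$ is sufficient if and only if $k_1,k_2\ge3$ and $k_1+k_2\ge8$. In particular, $\kappa(3,2)=4$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:twoneg} and \ref{thm:twopos}, only $(4,4)$ remains to be treated. Take the division from Lemma \ref{lem:split}. Give a square color $i$ if player $i$ prefers it; a square may have several colors. With the weights $\frac43\mu_i$, every line has weight $1$ and every color has weight $\frac43$. Suppose that there is no \emph{rainbow}, that is, no three non-clashing squares of colors $1,2,3$. We shall show that the colored squares are split.

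A \emph{colored diagonal} consists of four non-clashing squares, with one color of each chosen. It uses at most two colors. By Birkhoff's theorem our weighting is an average of colored diagonals. Since $\frac43>1$, each color is used at least twice on some colored diagonal.

\emph{Step 1: some colored diagonal uses two colors twice each.} Otherwise each color is used at least three times on some colored diagonal. If a diagonal used one color three times and another once, the third color would be confined to the two lines through the exceptional square. This is impossible, since the third color has three non-clashing squares. So there are diagonals $D_1,D_2,D_3$, with $D_i$ entirely of color $i$.

Let $e\in D_2$. At least two squares of $D_1$, and at least two of $D_3$, do not clash with $e$. By $(*)$ there are exactly two of each, and together they fill a $2\times2$ sub-board. In particular $e\notin D_1\cup D_3$. By symmetry, the sets $D_i$ are pairwise disjoint. But $D_1$ and $D_3$ each contain a diagonal of the complementary $2\times2$ sub-board, and this sub-board contains $e$. Both must use the diagonal that avoids $e$, a contradiction.

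\emph{Step 2: locating colors 1 and 3.} Renumber so that $11,22$ have color 1 and $33,44$ have color 2. Then color 3 can occur only on $12,21,34,43$. We claim that it occurs on both $12$ and $21$, or on both $34$ and $43$.

If not, we may assume that it occurs exactly on $12$ and $34$. Some colored diagonal uses color 3 on both. Its other squares are $21,43$ or $23,41$, and they are given the same color, 1 or 2. Each of the four possibilities produces one of the rainbows
\[
(21,33,12),\qquad(11,43,34),\qquad(23,44,12),\qquad(22,41,34),
\]
listed in the order of the colors. This proves the claim.

By symmetry, assume that $12$ and $21$ have color 3. Since $33$ and $44$ have color 2, color 1 can occur only on $11,22,34,43$.

\emph{Step 3: locating color 2.} Let $U$ be the sub-board $\{11,12,21,22\}$. It has one diagonal of color 1 and one of color 3. Colors 1 and 3 have total weight $\frac83$, and $U$ has weight at most $2$. So one of $34,43$, say $34$, has color 1 or 3. A square of color 2 that does not clash with $34$ must then clash with both squares of a diagonal of $U$, and hence it lies in $U$.

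Thus in row 4 and column 3, color 2 occurs only on $44$ and $33$. If $43$ had neither color 1 nor color 3, these two lines would give color 2 a weight of at least $2$. So $43$ has color 1 or 3, and every square of color 2 that does not clash with $43$ also lies in $U$.

The squares clashing with both $34$ and $43$ are $33$ and $44$. Hence all colored squares lie in $U\cup\{33,34,43,44\}$, contrary to Lemma \ref{lem:split}.
\end{proof}

\section{Three Cakes}

\subsection{Three cakes, nine pieces in all}

The first two cases of the next theorem come from \cite{cns}; we include their short proofs by our method.

\begin{thm}\label{thm:threeneg}
Given 2 players and 3 cakes, none of $(2,2,k)$, $(3,3,3)$ and $(2,3,4)$ is sufficient.
\end{thm}

\begin{proof}
The first case follows from Theorem \ref{thm:twoneg}. The second follows from Lemmas \ref{lem:rule} and \ref{lem:hall} with $N=3$.

For $(2,3,4)$, let $(z_1,z_2)$ be the division of the first cake and $x$ the division of the other two. The proof of Theorem \ref{thm:twoneg} with $n=3$ gives two windows, a rule, and three auxiliary players on the last two cakes, as in Lemma \ref{lem:rule}. For $c\in\{1,2\}$, define the preferences of players $A$ and $B$ as follows.
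\begin{itemize}
\item $A$ prefers $(c,s)$ if $z_c\ge\frac13$ and $s$ points at an active cell of window $c$. She also prefers $(c,s)$ if $z_c\ge\frac23$ and $s$ points at any active cell.
\item $B$ prefers $(c,s)$ if $z_c\ge\frac12$ and auxiliary player $3-c$ prefers $s$ at $x$.
\end{itemize}
Assumptions (1)--(3) hold. Suppose that $B$ prefers $(c,s)$ and $A$ prefers $(3-c,s')$. Then $z_{3-c}\le\frac12$, so $s'$ points at an active cell of window $3-c$. Since $s$ holds this cell, the selections are not disjoint.
\end{proof}

\subsection{Three cakes, ten pieces in all}

\begin{thm}\label{thm:threepos}
Given 2 players and 3 cakes, a triple $k_1\le k_2\le k_3$ is sufficient if and only if $k_1\ge2$, $k_2\ge3$ and $k_1+k_2+k_3\ge10$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm:threeneg}. Every triple satisfying the conditions is coordinatewise at least $(3,3,4)$, $(2,3,5)$ or $(2,4,4)$. The first of these is sufficient by Theorem \ref{thm:harmonic}.

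For the other two, take a division with balanced distributions $\mu_A,\mu_B$, using Lemma \ref{lem:split} in the case $(2,4,4)$. Suppose that the players have no disjoint preferred selections. Represent the last two cakes by a $k_2\times k_3$ board. For $i\in\{A,B\}$ and $c\in\{1,2\}$, let $w_{ic}$ give the square $ab$ the weight $\frac12\mu_i(c,a,b)$. In the sum of the four weightings, each row has weight $1/k_2$ and each column has weight $1/k_3$.

Each player, and each piece of the first cake, has total weight $\frac12$. Therefore $w_{A1}$ and $w_{B2}$ have equal totals, and so do $w_{A2}$ and $w_{B1}$. Consider one of these two pairs, with supports $E,E'$ and combined weight $t>0$. Every square of $E$ clashes with every square of $E'$. A set of pairwise clashing squares lies in one line, so after possibly exchanging $E$ and $E'$ there are three cases.

\emph{Case 1: both sets contain non-clashing pairs.} By $(*)$ they are the diagonals of a $2\times2$ sub-board, and $t\le2/k_3$.

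\emph{Case 2: $E$ lies in a line and has at least two squares.} Then $E'$ lies in the same line, and $t\le1/k_2$.

\emph{Case 3: $E$ is a single square.} Adding the weights of its row and column counts $E$ twice and $E'$ at least once. Hence $\frac32t\le1/k_2+1/k_3$.

The values of $t$ for the two pairs sum to $1$. For $(k_2,k_3)=(3,5)$ every case gives $t<\frac12$, a contradiction. For $(4,4)$, Cases 2 and 3 give $t<\frac12$, so both pairs are in Case 1 with $t=\frac12$. Each pair then uses the full weight of its four lines, so the two sub-boards have no line in common.

Finally, if $A$ prefers $(1,a,b)$, then $ab$ clashes with both squares in the support of $w_{B2}$, and so it lies in the corresponding sub-board. The same holds for the other three combinations of a player and a piece of the first cake. Thus the preferred squares are split, contrary to Lemma \ref{lem:split}.
\end{proof}

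\section{Any Number of Cakes}

\subsection{Two players}

\begin{thm}\label{thm:twoplayers}
Given 2 players and $m$ cakes, $(m,\dots,m)$ is not sufficient, while $(m,\dots,m,m+1)$ is sufficient. In particular, $\kappa(2,m)=m+1$.
\end{thm}

\begin{proof}
With two players there is a single window. If every cake is cut into $m$ pieces, then all $m$ cakes have fewer than $m$ cuts in it. Lemmas \ref{lem:rule} and \ref{lem:hall} with $N=m$ give the first assertion. The second follows from Theorem \ref{thm:harmonic}, since $\frac{m-1}m+\frac1{m+1}<1$.
\end{proof}

\subsection{More players}

\begin{thm}\label{thm:general}
Given $n$ players and $m$ cakes, we have
\[
\tfrac14\,m(n-1)<\kappa(n,m)\le m(n-1)+1 .
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{thm:harmonic}. For the lower bound, suppose that $k$ pieces per cake are sufficient, and take $N=\lceil m/2\rceil$. By Lemmas \ref{lem:rule} and \ref{lem:hall}, there is a division in which, in every window, at least $m-N+1$ cakes have at least $N$ cuts. Counting cuts gives
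\[
m(k-1)\ge(n-1)N(m-N+1)\ge\tfrac14(n-1)m^2 .\qedhere
\]
\end{proof}

The factor $\frac14$ arises because Lemma \ref{lem:hall} lets each cake hold only one cell. To remove it, we use many more cells and let a long piece hold many of them.

\begin{thm}\label{thm:asymptotic}
Let $q\ge9$ and $m\ge2$ be integers with $m>2q^8\ln m$. Given $n$ players and $m$ cakes, $(k_1,\dots,k_m)$ is not sufficient if
\[
\sum_{j=1}^m(k_j-1)\le\Bigl(1-\frac8q\Bigr)m^2(n-1).
\]
Consequently, as $m\to\infty$ and uniformly in $n$,
\[
\kappa(n,m)=\Bigl(1+O\bigl((\ln m/m)^{1/8}\bigr)\Bigr)\,m(n-1).
\]
\end{thm}

\begin{proof}
Put $B=\lfloor m/q\rfloor\ge m/(2q)$ and $N=q^2B\ge qm/2$. Group the $N$ cells of each window into $B$ \emph{blocks} of $q^2$ consecutive cells. For a block and a piece of cake $j$, the set of cells of the block that lie inside the piece is called a \emph{run} of cake $j$, provided that it is nonempty. The runs of one cake are disjoint.

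By an \emph{interval} we now mean a nonempty set $J$ of consecutive cells in one block. Let $n_J$ be the number of cakes that have $J$ as a run, and put
\[
Y_J=\frac{n_J|J|}N,\qquad w_v=\sum_{J\ni v}Y_J .
\]
Declare $v$ active when $w_v\ge1+3/q$. The number $Nw_v$ counts the pairs $(j,v')$ such that $v'$ is in the block of $v$, and $v\cup v'$ lies inside one piece of cake $j$. Each such containment is a closed condition, so this is a rule. We verify the hypotheses of Lemma \ref{lem:rule}.

\emph{Some cell is active.} Some window contains at most $T=(1-8/q)m^2$ cuts. In this window the cakes have altogether at most $mB+T\le(1-7/q)m^2$ runs. Each cut removes at most one cell from the runs of its cake, so the runs have total size at least $mN-T\ge mN(1-2/q)$. Sum over the runs $R$ of all cakes in this window. By the Cauchy--Schwarz inequality,
\[
\frac1N\sum_vw_v=\frac1{N^2}\sum_R|R|^2\ge\frac{(1-2/q)^2}{1-7/q}\ge1+\frac3q .
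\]

\emph{The rule is coverable.} Fix a division and a window. Call an interval $J$ \emph{common} if $Y_J\ge q^{-5}$. A cell lies in at most $q^4$ intervals, so the common intervals through an active cell have total $Y$-weight at least $1+2/q$. Put $\theta=(1+2/q)^{-1}\ge\frac34$. In each block, the weights $\theta Y_J$ on the common intervals form a fractional cover of the active cells.

The incidence matrix of cells and intervals has consecutive ones in each column, so it is totally unimodular, and the polyhedron of fractional covers has integral vertices \cite[Chapter 19]{schrijver}. Our fractional cover is therefore coordinatewise at least a convex combination of integral covers. Choosing from these independently in each block, we obtain a random family $\mathcal C$ of common intervals that covers all active cells of the window and satisfies $\Pr(J\in\mathcal C)\le\theta Y_J$.

Let each $J\in\mathcal C$ share one unit of load equally among the $n_J$ cakes that have it as a run. The load $\Lambda_j$ on cake $j$ satisfies
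\[
\mathbb E\Lambda_j\le\sum_{J\text{ a run of cake }j}\frac{\theta Y_J}{n_J}
=\theta\sum_{J\text{ a run of cake }j}\frac{|J|}N\le\theta ,
\]
where the sums are over the fixed window. For common $J$ we have $1/n_J\le q^5|J|/N$. So $\Lambda_j$ is a sum of independent contributions from the blocks, each between $0$ and $b=q^5/B$.

For such a sum and $0<\gamma\le1$, Chernoff's inequality states that $\Pr(\Lambda_j\ge(1+\gamma)\theta)\le\exp(-\gamma^2\theta/(3b))$. Taking $\gamma=2/q$ gives
\[
\Pr(\Lambda_j\ge1)\le e^{-B/q^7}\le e^{-m/(2q^8)}<\frac1m .
\]
Hence for some choice of $\mathcal C$ every load is less than $1$. Any $r$ members of this $\mathcal C$ spread their load over at least $r$ cakes. By Hall's theorem, the members of $\mathcal C$ are runs of distinct cakes. The corresponding pieces extend to a selection that holds all active cells of the window.

Lemma \ref{lem:rule} now gives the first assertion. For the second, take $q$ as large as the hypothesis allows, and use the upper bound in Theorem \ref{thm:general}.
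\end{proof}

\section{Discussion and Open Questions}

We have determined $\kappa(n,m)$ exactly for two players, within a factor of about four in all cases, and asymptotically for many cakes. For $n\ge3$ and $m\ge2$, the only exact value we have found is $\kappa(3,2)=4$. It shows that the upper bound $m(n-1)+1$ is not always attained.

For two cakes our results give $\lfloor3n/2\rfloor\le\kappa(n,2)\le2n-1$. We conjecture that $(k_1,k_2)$ is sufficient for $n$ players exactly when $k_1,k_2\ge n$ and $k_1+k_2\ge3n-1$. We have proved that these conditions are necessary, and that they are sufficient when $n\le3$ or $\min(k_1,k_2)=n$. The same inequalities appear in the theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{blvz} that guarantees $(n-2)$-connectivity of the $k_1\times k_2$ chessboard complex. The first open case is $(5,6)$ for four players.

For two players, the condition $\sum_j1/k_j<1$ is not necessary, as $(2,4,4)$ and $(2,3,5)$ show. Which tuples are sufficient when there are four or more cakes? Theorem \ref{thm:twoplayers} gives a sufficient tuple with $m^2+1$ pieces in all, and Theorem \ref{thm:asymptotic} shows that $(1-o(1))m^2$ pieces are needed. For $m=2$ and $m=3$, the least total is exactly $m^2+1$. Is this true for every $m$?

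\end{document}
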